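\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\dd}{\,{\rm d}}
\newcommand\R{{\mathbb{R}}}
\renewcommand\P{{\mathbb{P}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of Uniqueness for the Boussinesq System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Brandolese and He on the uniqueness of mild
solutions of the Boussinesq system in $\R^3$, with velocity in $C([0,T],L^3)$ and
temperature in $C([0,T],L^1)\cap L^\infty_{\rm loc}((0,T),L^{q,\infty})$, $q>3/2$.
The proof rests on a single lemma, which we derive from the H\"older and Young
inequalities. It uses no existence theory, no bootstrap and no compactness argument.
\end{abstract}

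\maketitle

\section{Introduction}

The Boussinesq system models a viscous incompressible fluid that carries heat and is
driven by buoyancy. After normalizing the physical constants, the velocity~$u$, the
pressure~$P$ and the temperature~$\theta$ satisfy
\begin{equation}
\label{B}
\left\{
\begin{aligned}
&\partial_t u-\Delta u+\nabla\cdot(u\otimes u)+\nabla P=\theta e_3,
  \qquad \nabla\cdot u=0,\\
&\partial_t\theta-\Delta\theta+\nabla\cdot(u\theta)=0,\\
&(u,\theta)|_{t=0}=(u_0,\theta_0),
\end{aligned}
\right.
\end{equation}
in $\R^3\times(0,T)$, where $e_3=(0,0,1)$. Let $\P$ be the Leray projector, and set
\[
B(g)(t)=-\int_0^t e^{(t-s)\Delta}\P\nabla\cdot g(s)\dd s,
\qquad
L(\theta)(t)=\int_0^t e^{(t-s)\Delta}\P\bigl(\theta(s)e_3\bigr)\dd s.
\]
Here $g$ is matrix-valued. When $g$ is vector-valued, $B(g)$ is defined by the same
formula without~$\P$. A \emph{mild solution} of~\eqref{B} is a solution of
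\begin{equation}
\label{IE}
\left\{
\begin{aligned}
u&=e^{t\Delta}u_0+B(u\otimes u)+L(\theta),\qquad \nabla\cdot u_0=0,\\
\theta&=e^{t\Delta}\theta_0+B(u\theta).
\end{aligned}
\right.
\end{equation}

The scale-invariant Lebesgue space for the data is $L^3(\R^3)\times L^1(\R^3)$.
When $\theta\equiv0$, uniqueness in $C([0,T],L^3(\R^3))$ is the theorem of Furioli,
Lemari\'e-Rieusset and Terraneo~\cite{FLT}; other proofs are given
in~\cite{Mey,Mon,LM}. For the full system, $\theta\in C([0,T],L^1(\R^3))$ does not
suffice to make $u\theta$ locally integrable. Brandolese and He showed that uniqueness
holds as soon as $\theta$ is somewhat more integrable at positive times.
The aim of this note is to give a simpler proof of their result.

\begin{theorem}[{\cite[Theorem~1.2]{BH}}]
\label{th:main}
Let $T>0$ and $q>3/2$. Let $u_0\in L^3(\R^3)$ be divergence-free and let
$\theta_0\in L^1(\R^3)$. Then \eqref{IE} has at most one solution such that
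\[
u\in C([0,T],L^3(\R^3)),\qquad
\theta\in C([0,T],L^1(\R^3))\cap L^\infty_{\rm loc}((0,T),L^{q,\infty}(\R^3)).
\]
\end{theorem}

No bound is assumed on the growth of the $L^{q,\infty}$-norm of $\theta(t)$ as $t\to0$.
We therefore allow $B(u\theta)$ to be an improper integral at $s=0$, converging in the
sense of tempered distributions. The proof will show that it converges absolutely.

On the way we also obtain the second uniqueness theorem of~\cite{BH}.
Write $\|\cdot\|_p$ and $\|\cdot\|_{p,\infty}$ for the norms of $L^p(\R^3)$ and
$L^{p,\infty}(\R^3)$. For $3/2<q<3$ and $\tau>0$, put
$\sigma=\frac32(1-\frac1q)\in(\frac12,1)$ and
\[
\|f\|_{X_\tau}=\operatorname*{ess\,sup}_{0<t<\tau}\|f(t)\|_{3,\infty},
\qquad
\|f\|_{Y_\tau}=\operatorname*{ess\,sup}_{0<t<\tau}\,t^\sigma\|f(t)\|_{q,\infty}.
\]
The class $Y_{q,\infty}$ consists of the functions $\theta$ such that
$\|\theta\|_{Y_T}<\infty$ and $\|\theta\|_{Y_\tau}\to0$ as $\tau\to0$.
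The space $B^{-2\sigma}_{q,\infty,\infty}$ consists of the tempered distributions $f$
such that $\|e^{t\Delta}f\|_{Y_T}<\infty$.

\begin{theorem}[{\cite[Theorem~1.3]{BH}}]
\label{th:Y}
Let $T>0$ and $3/2<q<3$. If \eqref{IE} has a solution in
$C([0,T],L^3(\R^3))\times Y_{q,\infty}$, then it has no other solution in this class,
and $(u_0,\theta_0)\in L^3(\R^3)\times B^{-2\sigma}_{q,\infty,\infty}$.
\end{theorem}

In~\cite{BH}, the passage from Theorem~\ref{th:Y} to Theorem~\ref{th:main} goes through
a local existence theorem in Besov spaces, a regularity bootstrap, and a construction of
the solutions that is uniform over precompact sets of data. The given solution is
restarted at a time $s>0$ and identified with the constructed one, and then $s\to0$,
following Ben-Artzi~\cite{BenA} and Brezis~\cite{Bre}.

We keep Brezis's idea of restarting, but we construct no solution.
The temperature solves a \emph{linear} equation, in which the operator
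$f\mapsto B(uf)$ has small norm on short time intervals. After a restart, the
$Y_\tau$-norm of the temperature is finite by assumption. So the drift term can be
absorbed, which leaves a bound involving only the heat flow of~$\theta(s)$.
The same absorption proves Theorem~\ref{th:Y}. We also estimate the buoyancy term
$L(\theta)$ as it stands, so that the additional bilinear operator introduced
in~\cite{BH}, and its estimates, are not needed.

Section~\ref{sec:proofs} contains the proofs. The only results quoted there are the
elementary inequalities in weak Lebesgue spaces and the decay of the Oseen kernel.
The critical estimate~\eqref{est:B} is proved in full, but it is not new.
For $b=0$ it is due to Meyer~\cite{Mey} in $X_\tau$, and it is
\cite[Lemma~2.1]{BH} in $Y_\tau$. We obtain both cases at once, by an elementary form
of Yamazaki's duality and interpolation argument~\cite{Yam}, using Chebyshev's
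inequality to handle the time weight. Splitting the velocity into a small part and a
bounded part is also classical; see, e.g.,~\cite{LM,BM}.

The closest later work is that of Brandolese and Monniaux~\cite{BM}. They prove
uniqueness in $C([0,T],L^3)\times L^2(0,T;L^{3/2})$ by maximal regularity, and they too
treat the equations as linear ones with a given drift. Their result does not imply
Theorem~\ref{th:main}: their class forces $\theta_0\in B^{-1}_{3/2,2}$, and this space
does not contain $L^1(\R^3)$. Related results in bounded rough domains are due to
Gaudin~\cite{Gau}. We know of no earlier proof of Theorem~\ref{th:main} other than that
of~\cite{BH}.

\section{Proof of the main theorems}
\label{sec:proofs}

\subsection{Preliminary estimates}

For $1<p<\infty$, we equip $L^{p,\infty}(\R^3)$ with the norm
\[
\|f\|_{p,\infty}=\sup_{0<|E|<\infty}|E|^{\frac1p-1}\int_E|f|\dd x\;\le\;\|f\|_p,
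\]
which is equivalent to the usual quasi-norm. The H\"older and Young inequalities
(see \cite[\S\S1.1--1.2]{Gra}) read
\begin{align}
\label{holder}
\|vf\|_{r,\infty}&\le C\|v\|_{3,\infty}\|f\|_{p,\infty},
&&\tfrac1r=\tfrac13+\tfrac1p<1,\\
\label{young}
\|K*g\|_{\rho,\infty}&\le C\|K\|_\beta\|g\|_{r,\infty},
&&1+\tfrac1\rho=\tfrac1\beta+\tfrac1r,\quad 1<r\le\rho<\infty.
\end{align}
Let $F_t$ be the kernel of either $e^{t\Delta}\P\nabla\cdot$ or
$e^{t\Delta}\nabla\cdot$, and let $K_t$ be the kernel of $e^{t\Delta}\P$. They satisfy
$|F_t(x)|\le C(\sqrt t+|x|)^{-4}$ and $|K_t(x)|\le C(\sqrt t+|x|)^{-3}$;
see \cite[Chapter~11]{Lem}. Hence \eqref{young} gives
\begin{align}
\label{est:F}
\|F_t*g\|_{\rho,\infty}&\le Ct^{-\frac12-\frac32(\frac1r-\frac1\rho)}\|g\|_{r,\infty},
&&1<r\le\rho<\infty,\\
\label{est:K}
\|K_t*g\|_{3,\infty}&\le Ct^{\sigma-1}\|g\|_{q,\infty},
&&3/2<q<3.
\end{align}
These bounds also hold for $|F_t|*|g|$ and $|K_t|*|g|$. Thus the integrals in the next
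proof converge absolutely almost everywhere, and Fubini's theorem applies.

In what follows, $vf$ denotes the product of a vector field $v$ and a scalar~$f$, or the
tensor product of two vector fields in either order.

\begin{lemma}
\label{lem}
Let $3/2<q<3$, and let $Z_\tau$ stand for $X_\tau$ or for $Y_\tau$. There is a constant
$C_0$, depending only on~$q$, such that, for all $\tau>0$ and all vector fields
$b\in L^\infty(\R^3)$,
\begin{align}
\label{est:L}
\|L(f)\|_{X_\tau}&\le C_0\|f\|_{Y_\tau},\\
\label{est:B}
\|B(vf)\|_{Z_\tau}&\le C_0\bigl(\|v-b\|_{X_\tau}+\sqrt\tau\,\|b\|_\infty\bigr)
\|f\|_{Z_\tau}.
\end{align}
\end{lemma}

\begin{proof}
Estimate~\eqref{est:L} follows from~\eqref{est:K}, because
$\int_0^t(t-s)^{\sigma-1}s^{-\sigma}\dd s$ is finite and independent of~$t$.

To prove~\eqref{est:B}, let $(p,\gamma)$ be $(3,0)$ or $(q,\sigma)$, according to the
choice of $Z_\tau$, and assume $\|f\|_{Z_\tau}=1$. Let $0<t<\tau$.
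By~\eqref{est:F} with $r=\rho=p$,
\[
\|B(bf)(t)\|_{p,\infty}\le C\|b\|_\infty\int_0^t(t-s)^{-1/2}s^{-\gamma}\dd s
\le C\sqrt\tau\,\|b\|_\infty\,t^{-\gamma}.
\]
It remains to bound $B(g)$, where $g=(v-b)f$. Put $A=\|v-b\|_{X_\tau}$ and
$\frac1r=\frac13+\frac1p$. As $p>3/2$, \eqref{holder} gives
$\|g(s)\|_{r,\infty}\le CAs^{-\gamma}$.

Fix a set $E$ of finite positive measure and write $|E|=\ell^{3/2}$.
Applying~\eqref{est:F} with the two exponents $\rho\in(r,\infty)$ given by
$\frac1\rho=\frac1p\pm\frac16$, we get
\[
|E|^{\frac1p-1}\int_E|F_{t-s}*g(s)|\dd x
\le|E|^{\frac1p-\frac1\rho}\|F_{t-s}*g(s)\|_{\rho,\infty}
\le\frac{CA}{t-s}\Bigl(\frac{t-s}{\ell}\Bigr)^{\pm\frac14}s^{-\gamma}.
\]
The smaller of these two bounds is $CA\,k(t-s)s^{-\gamma}$, where
\[
k(\lambda)=\frac1\lambda\min\Bigl\{\frac\lambda\ell,\frac\ell\lambda\Bigr\}^{1/4}
\quad\text{is decreasing, and}\quad \int_0^\infty k(\lambda)\dd\lambda=8.
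\]
As functions of $s\in(0,t)$, the factors $k(t-s)$ and $s^{-\gamma}$ are monotone in
opposite directions. By Chebyshev's integral inequality, the mean of their product is
at most the product of their means. Therefore
\[
|E|^{\frac1p-1}\int_E|B(g)(t)|\dd x
\le CA\int_0^tk(t-s)s^{-\gamma}\dd s
\le CA\cdot\frac8t\int_0^ts^{-\gamma}\dd s
=\frac{8CA}{1-\gamma}\,t^{-\gamma}.
\]
Taking the supremum over $E$ gives~\eqref{est:B}.
\end{proof}

We denote time translates by $v^s(t)=v(s+t)$. If $v\in C([0,T],L^3(\R^3))$, then there
is $\tau_0\in(0,T/2)$ such that
\begin{equation}
\label{absorb}
\|B(v^sf)\|_{Z_\tau}\le\tfrac14\|f\|_{Z_\tau}
\qquad\text{for all $0\le s\le\tau_0$ and $0<\tau\le\tau_0$.}
\end{equation}
Indeed, let $\varepsilon=1/(8C_0)$ and choose a bounded $b$ with
$\|v(0)-b\|_3<\varepsilon$. Then take $\tau_0$ so small that
$\|v(t)-b\|_3\le\varepsilon$ on $[0,2\tau_0]$ and
$\sqrt{\tau_0}\,\|b\|_\infty\le\varepsilon$, and apply~\eqref{est:B}.

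\subsection{The proof of Theorem~\ref{th:Y}}

\begin{proof}
Let $(u,\theta)$ be a solution in $C([0,T],L^3(\R^3))\times Y_{q,\infty}$. Then
$u_0=u(0)\in L^3(\R^3)$, and $e^{t\Delta}\theta_0=\theta-B(u\theta)$ has finite
$Y_T$-norm by~\eqref{est:B} with $b=0$. This is the assertion on the data.

Let $(\tilde u,\tilde\theta)$ be a second solution in this class, with the same data.
The differences $w=u-\tilde u$ and $\phi=\theta-\tilde\theta$ satisfy
\begin{equation}
\label{diff}
w=B(w\otimes u)+B(\tilde u\otimes w)+L(\phi),\qquad
\phi=B(u\phi)+B(w\tilde\theta).
\end{equation}
For small $\tau$, estimate~\eqref{absorb} with $s=0$ and Lemma~\ref{lem} with $b=0$ give
\[
\|w\|_{X_\tau}\le\tfrac12\|w\|_{X_\tau}+C_0\|\phi\|_{Y_\tau},\qquad
\|\phi\|_{Y_\tau}\le\tfrac14\|\phi\|_{Y_\tau}
+C_0\|w\|_{X_\tau}\|\tilde\theta\|_{Y_\tau}.
\]
All these norms are finite, so
\[
\|w\|_{X_\tau}\le2C_0\|\phi\|_{Y_\tau}
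\le3C_0^2\|\tilde\theta\|_{Y_\tau}\|w\|_{X_\tau}.
\]
Since $\|\tilde\theta\|_{Y_\tau}\to0$ as $\tau\to0$, both $w$ and $\phi$ vanish on some
interval $(0,\tau)$.

Let $(0,t_0)\subset(0,T)$ be the largest such interval, and suppose $t_0<T$.
The integrals in~\eqref{diff} then start at $t_0$, so \eqref{diff} also holds for the
translates by $t_0$ of all the functions involved. The translated velocities are
continuous in $L^3(\R^3)$. The translated temperatures are bounded in
$L^{q,\infty}(\R^3)$, so their $Y_\tau$-norms are $O(\tau^\sigma)$.
The argument above thus applies again and contradicts the maximality of~$t_0$.
\end{proof}

\subsection{The proof of Theorem~\ref{th:main}}

\begin{proof}
We may assume $q<3$, since $L^1\cap L^{q,\infty}$ embeds in $L^{q_1}$ for $1<q_1<q$.
Let $(u,\theta)$ be a solution as in the statement. We claim that
\begin{equation}
\label{claim}
\|\theta\|_{Y_\tau}\to0\qquad\text{as $\tau\to0$.}
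\end{equation}
Take $\tau_0$ as in~\eqref{absorb} with $v=u$, and let $0<s<\tau\le\tau_0$.
By~\eqref{IE} and the semigroup law,
\[
\theta^s=e^{t\Delta}\theta(s)+B(u^s\theta^s).
\]
The norm $\|\theta^s\|_{Y_\tau}$ is finite, because $[s,s+\tau]\subset(0,T)$.
Hence~\eqref{absorb} allows us to absorb the last term. For any
$h\in L^1(\R^3)\cap L^q(\R^3)$, the $L^1$--$L^q$ estimate of the heat semigroup then
gives
\[
\|\theta^s\|_{Y_\tau}\le2\|e^{t\Delta}\theta(s)\|_{Y_\tau}
\le C\|\theta(s)-h\|_1+2\tau^\sigma\|h\|_q.
\]
The left-hand side bounds $(t-s)^\sigma\|\theta(t)\|_{q,\infty}$ for almost every
$t\in(s,\tau)$. Letting $s\to0$ along a sequence, we obtain
\[
\|\theta\|_{Y_\tau}\le C\|\theta_0-h\|_1+2\tau^\sigma\|h\|_q.
\]
Now let $\tau\to0$, and then let $h\to\theta_0$ in $L^1(\R^3)$.
This proves~\eqref{claim}.

By~\eqref{claim} and the local boundedness of $\theta$ in $L^{q,\infty}(\R^3)$, we have
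$\theta\in Y_{q,\infty}$ on $(0,T')$ for every $T'<T$. In particular, the integrals
in~\eqref{IE} converge absolutely. By Theorem~\ref{th:Y}, any two solutions as in the
statement agree on $[0,T)$, and by continuity they agree on $[0,T]$.
\end{proof}

\begin{remark}
The condition $u\in C([0,T],L^3(\R^3))$ was used only for the finiteness of
$\|u\|_{X_T}$, for continuity in time, and for the choice of $b$ in~\eqref{absorb}.
So the same proofs apply, in both theorems, with $L^3(\R^3)$ replaced by the closure of
$L^{3,\infty}\cap L^\infty$ in $L^{3,\infty}$. This space contains the space $D$ of
\cite[Remark~2.3]{BH}, and it is known to give a uniqueness class for the Navier--Stokes
equations; see~\cite{Zha} and the references there.
\end{remark}

\end{document}
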